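\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\iT}{\int_0^T\!\!\int_\Omega}
\newcommand{\ii}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cM}{\mathcal M}

\title{On global solvability and partial regularity in a chemotaxis model with singular sensitivity and signal absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

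\begin{document}
\maketitle

\begin{abstract}
\noindent
In bounded smooth domains $\Om\subset\R^n$, $n\ge1$, we study the Neumann problem for
\begin{align*}
u_t&=\Delta u-\chi\na\cdot\Big(\frac uv\na v\Big)+\kappa u-\mu u^2,\\
v_t&=\Delta v-uv,
\end{align*}
with large initial data and any $\chi>0$. For every $\mu>0$ we prove a scale-invariant a priori estimate. It leads to global weak solutions which are classical everywhere except on the zero set of the continuous function $v$, and this set has parabolic box dimension less than $n-2$. For $\kappa=\mu=0$ we obtain global generalized solutions in every dimension, without any symmetry assumption.
\end{abstract}

\section{Introduction}

As long as it is unknown whether the solutions of a chemotaxis system remain smooth, two questions stand out: whether they can be continued for all times in some sense, and how large the set can be on which the continuation fails to be classical. We are concerned with these questions for the problem
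\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\chi\na\cdot\big(\frac uv\na v\big)+\kappa u-\mu u^2&\text{in }\Om\times(0,\infty),\\
v_t=\Delta v-uv&\text{in }\Om\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Om\times(0,\infty),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\Om,
\end{cases}
\end{equation}
where $\Om\subset\R^n$ is a bounded smooth domain and
\begin{equation}\label{init}
0\le u_0\in C^0(\Ob),\qquad v_0\in W^{1,\infty}(\Om),\qquad v_0>0\text{ in }\Ob.
\end{equation}
For $\kappa=\mu=0$, this is the model by which Keller and Segel described travelling bands of bacteria \cite{KS}. Its difficulty is that consumption drives the signal towards the singularity of the sensitivity. If $\frac\chi v$ is replaced by a constant, an entropy inequality is available, and global classical solvability in all dimensions has recently been obtained by Shi, Wang and Yang \cite{SWY}. No comparable structure is known for \eqref{sys} when $n\ge3$.

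Without logistic terms, global solutions of the Cauchy problem in $\R^2$ and $\R^3$ exist under a smallness condition \cite{WXY}. For large data, Winkler constructed generalized solutions in planar domains \cite{W16} and renormalized solutions in radially symmetric settings \cite{W18}. To our knowledge, no existence result of any kind covers large nonradial data in three or more dimensions.

With logistic terms, E.~Lankeit and J.~Lankeit found global classical solutions if $\chi<\sqrt{2/n}$ and $\mu>\frac{n-2}n$ \cite{LL1}. The same is true for arbitrary $\chi$ if the damping has order larger than $1+\frac n2$ \cite{ZZ}; for the planar case see also \cite{Wang}. For arbitrary $\chi$ and $\mu>0$, global generalized solutions were constructed in \cite{LL2}. These satisfy two integral inequalities in place of the first equation, and the construction does not show that $u$ is bounded near any given point. This leaves the following questions:

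\medskip
\textit{If $n\ge3$ and $\mu>0$ is small, where can singularities occur, and how many can there be? And is the logistic term needed for the mere existence of solutions?}
\medskip

For $z=(x,t)$ we write $\Om_r(x)=\Om\cap B_r(x)$ and $Q_r(z)=\Om_r(x)\times(t-r^2,t)$; integrands are extended by zero to negative times. A parabolic ball is a set of the form $B_r(x)\times(t-r^2,t+r^2)$.

\begin{theorem}\label{thm1}
Let $\Om\subset\R^n$, $n\ge1$, be a bounded smooth domain, and let $\chi>0$, $\kappa\ge0$ and $\mu>0$. There are $\delta,k,C>0$, depending only on $\Om,\chi,\kappa,\mu$, such that for all data satisfying \eqref{init}, problem \eqref{sys} has a global weak solution $(u,v)$ in the sense of Definition \ref{def:weak} with the following properties. The function $v$ is locally H\"older continuous in $\Ob\times[0,\infty)$, and $(u,v)$ solves \eqref{sys} classically outside the closed set
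\[
\Sigma:=\{(x,t)\in\Ob\times[0,\infty)\mid v(x,t)=0\}.
\]
Moreover, for every $T>0$ there are $\Lambda,r_0>0$ such that for all $r\in(0,r_0]$:
\begin{enumerate}[(i)]
\item $u+|\na\log v|^2\le\Lambda v^{-k}$ in $(\Ob\times(0,T])\setminus\Sigma$.
\item $u\in L^{2+\delta}(\Om\times(0,T))$, $\na\log v\in L^{4+2\delta}(\Om\times(0,T))$, and
\[
\iint_{Q_r(z)}\big(u^2+|\na\log v|^4\big)\le Cr^{n-2}\qquad\text{for all }z\in\Ob\times(0,T].
\]
\item If $z\in\Sigma_T:=\Sigma\cap\{t\le T\}$, then $\iint_{Q_r(z)}u\ge r^n/C$. In particular, $u$ is unbounded near $z$.
\item $\Sigma_T$ can be covered by at most $\Lambda r^{-(n-2-2\delta)}$ parabolic balls of radius $r$.
\end{enumerate}
\end{theorem}

Thus the singular points are exactly those at which the nutrient is exhausted. For $n\le2$ there are none. For $n=3$, the set $\Sigma$ has locally parabolic box dimension less than $1$, and the set of singular times has locally box dimension less than $\frac12$. These are the thresholds familiar from the Navier--Stokes equations \cite{CKN}. In contrast to what is known there, the bound in (ii) is invariant under the scaling $u\mapsto\lambda^2u(\lambda x,\lambda^2t)$ of the equations. Up to the first singular time, $(u,v)$ is the unique classical solution, so the theorem also describes any blow-up of the latter.

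Our second result concerns the original model of Keller and Segel.

\begin{theorem}\label{thm2}
Let $\Om\subset\R^n$, $n\ge1$, be a bounded smooth domain, $\chi>0$ and $\kappa=\mu=0$. For all data satisfying \eqref{init}, problem \eqref{sys} has a global generalized solution in the sense of Definition \ref{def:gen}.
\end{theorem}

We do not decide whether $\Sigma$ can be nonempty for $n\ge3$, nor whether the continuation past $\Sigma$ is unique. In Theorem \ref{thm2} we prove neither partial regularity nor conservation of mass.

The main step towards Theorem \ref{thm1} is the following. Let $K$ be the supremum of $r^{-n}\iint_{Q_r}u$ over all small cylinders, and let $H$ be the corresponding supremum for $|\na\log v|^2$. The first equation and the logistic term give $K^2\le C(1+H)$. From the second equation alone we derive $H\le C(1+K)^{7/4}$, and since $\frac74<2$, both quantities are bounded, however small $\mu$ is. The estimate of $H$ is not local, because $\log v$ can increase quickly when a front of nutrient arrives from far away. We control this by a backward Harnack inequality whose constant depends explicitly on $K$ (Lemma \ref{lm:harnack}). It then also shows that $|\na\log v|^2$ is pointwise dominated by the maximal function of $u$.

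Several of the tools have well-known ancestors. The selection of extremal points in Lemma \ref{lm:harnack} follows the ideas of Krylov and Safonov \cite{KrS} and of the doubling arguments in \cite{SY}. Lemma \ref{lm:exp} is a parabolic form of the exponential lower bounds in \cite{GH}, and Lemma \ref{lm:grad} uses Hedberg's device \cite{He}. A local smallness criterion and the monotone averages of $v$ in Lemma \ref{lm:point} also appear, for constant sensitivity, in \cite{SWY}. For Theorem \ref{thm2} we combine an estimate from \cite{W15} with a renormalization in both unknowns (cf.\ \cite{LW}). This avoids the strong convergence of $\na\log v$ on which \cite{W16,LL2} rely.

After introducing the solution concepts (Section \ref{sec:concept}) and an approximating system (Section \ref{sec:approx}), we prove the scale-invariant estimate in Section \ref{sec:scale} and its pointwise consequences in Section \ref{sec:point}. The two theorems are proved in Sections \ref{sec:weak} and \ref{sec:mu0}.

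\section{The solution concepts}\label{sec:concept}

In both concepts we require that $u\ge0$, that $v$ is bounded and positive almost everywhere, that $\log v\in L^2_{loc}([0,\infty);W^{1,2}(\Om))$, and that
\begin{equation}\label{weakv}
-\ii v\varphi_t-\io v_0\varphi(\cdot,0)=-\ii\na v\cdot\na\varphi-\ii uv\varphi
\end{equation}
for all $\varphi\in C_0^\infty(\Ob\times[0,\infty))$.

\begin{definition}[Weak solution]\label{def:weak}
Such a pair is a \textit{weak solution} of \eqref{sys} if $u\in L^2_{loc}(\Ob\times[0,\infty))$, $\na u\in L^1_{loc}(\Ob\times[0,\infty))$ and, for all $\varphi\in C_0^\infty(\Ob\times[0,\infty))$,
\begin{equation}\label{weaku}
-\ii u\varphi_t-\io u_0\varphi(\cdot,0)=\ii(\chi u\na\log v-\na u)\cdot\na\varphi+\ii(\kappa u-\mu u^2)\varphi.
\end{equation}
\end{definition}

Without logistic terms we use the type of solution introduced in \cite{W15,W16}.

\begin{definition}[Generalized solution]\label{def:gen}
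Let $\kappa=\mu=0$. Such a pair is a \textit{generalized solution} of \eqref{sys} if $\io u(\cdot,t)\le\io u_0$ for almost all $t>0$, and if $y:=\log(u+1)$ belongs to $L^2_{loc}([0,\infty);W^{1,2}(\Om))$ and satisfies
\begin{multline}\label{super}
-\ii y\varphi_t-\io\log(u_0+1)\varphi(\cdot,0)\\
\ge\ii\Big(\varphi|\na y|^2-\na y\cdot\na\varphi+\chi\frac u{u+1}\na\log v\cdot(\na\varphi-\varphi\na y)\Big)
\end{multline}
for all nonnegative $\varphi\in C_0^\infty(\Ob\times[0,\infty))$.
\end{definition}

\begin{remark}
A smooth generalized solution with $v>0$ is a classical one. Indeed, \eqref{super} then says that $u$ is a supersolution of its initial boundary value problem. Integrating over $\Om$ and using the mass inequality, we see that the equation, the boundary condition and the initial condition all hold with equality.
\end{remark}

\section{An approximating system}\label{sec:approx}

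Since $v$ may be multiplied by a constant, we assume $\max v_0=1$. We also exclude the trivial case $u_0\equiv0$, and we fix $T\ge1$. The letters $c$ and $C$ denote positive constants which depend only on $\Om,\chi,\kappa,\mu$, whereas $\Lambda$ and the radii $r_1,r_2,r_3$ may also depend on $u_0$, $v_0$ and $T$. None of them depends on the parameter $\eps$ below.

Let $P_\tau$ be the Neumann heat semigroup and $G_\tau(x,y)$ its symmetric kernel. For $0<\tau\le1$ and $x,y\in\Ob$,
\begin{equation}\label{gauss}
G_\tau(x,y)\ge c\tau^{-\frac n2}e^{-\frac{C|x-y|^2}\tau},\qquad
G_\tau(x,y)+\sqrt\tau\,|\na_xG_\tau(x,y)|\le C\tau^{-\frac n2}e^{-\frac{c|x-y|^2}\tau};
\end{equation}
see \cite{CK} and, e.g., \cite[Lemma 2.2]{SWY}.

Let $m:=n+3$. For $\eps\in(0,1)$ we consider \eqref{sys} with the source replaced by $f_\eps(u):=\kappa u-\mu u^2-\eps u^m$, where $\mu\ge0$. We denote the solution by $(u_\eps,v_\eps)$, but omit the index until Section \ref{sec:weak}. With $w:=-\log v$, the equations read
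\begin{equation}\label{sysw}
u_t=\Delta u+\chi\na\cdot(u\na w)+f_\eps(u),\qquad w_t=\Delta w-|\na w|^2+u,
\end{equation}
and for $0\le s<t$ we have
\begin{align}
u(x,t)&=P_{t-s}u(\cdot,s)(x)-\chi\int_s^t\!\!\io\na_yG_{t-\sigma}(x,y)\cdot(u\na w)(y,\sigma)\,dy\,d\sigma+\int_s^tP_{t-\sigma}f_\eps(u)(x)\,d\sigma,\label{duhu}\\
v(\cdot,t)&=P_{t-s}v(\cdot,s)-\int_s^tP_{t-\sigma}(uv)\,d\sigma\le P_{t-s}v(\cdot,s).\label{duhv}
\end{align}

\begin{lemma}\label{lm:approx}
For every $\eps\in(0,1)$ the approximating problem has a global classical solution, with $u>0$ for $t>0$ and $0<v\le1$. It satisfies
\begin{equation}\label{basic}
\sup_{t\le T}\io(u+w)+\iT\big(|\na w|^2+\mu u^2+\eps u^m\big)\le\Lambda,
\end{equation}
and there is $t_*\in(0,1)$, independent of $\eps$ and $T$, such that
\begin{equation}\label{early}
u+w+|\na w|\le\Lambda\quad\text{and}\quad|u(\cdot,t)-P_tu_0|\le\Lambda\sqrt t\qquad\text{in }\Ob\times(0,t_*].
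\end{equation}
\end{lemma}

\begin{proof}
The usual contraction argument (cf.\ \cite[Lemma 3.1]{BBTW}, \cite[Theorem 2.2]{LL1}) gives a unique local classical solution, which can be continued as long as $u$ is bounded. The singularity plays no role here, because $v\ge e^{-t\sup u}\min v_0$. The maximum principle yields the pointwise inequalities, and integration of \eqref{sysw} yields \eqref{basic} on the existence interval.

For fixed $\eps$, this bounds $u$ in $L^m$ over bounded time intervals. As $m>n+2$, H\"older's inequality and \eqref{gauss}, applied to \eqref{duhv} and to $w(\cdot,t)\le P_tw(\cdot,0)+\int_0^tP_{t-\sigma}u\,d\sigma$, bound $\na v$ and $w$, and hence $\na w$. By \eqref{duhu} and Gronwall's lemma for weakly singular kernels, $u$ is bounded on such intervals. So the solution is global.

Finally, as long as $t\le1$ and $u\le\|u_0\|_\infty+1$, the same formulae bound $w$ and $\na w$ independently of $\eps$, so that \eqref{duhu} gives $|u(\cdot,t)-P_tu_0|\le\Lambda\sqrt t$. This determines $t_*$.
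\end{proof}

\section{A scale-invariant a priori estimate}\label{sec:scale}

In Sections \ref{sec:scale} to \ref{sec:weak} we assume $\mu>0$. Since $\Om$ is smooth, there is $r_*\in(0,1)$ such that for each $x_0\in\Ob$ we can choose a unit vector $e=e(x_0)$ with
\begin{equation}\label{cone}
B_{2\lambda}(y+3\lambda e)\subset\Om\qquad\text{for all }y\in\Ob\cap B_{r_*}(x_0),\ 0<\lambda\le r_*.
\end{equation}
We call $R_0>0$ \textit{admissible} if $10R_0\le\min\{r_*,\sqrt{t_*}\}$, and we set
\[
K(R_0):=2+\sup\Big\{\lambda^{-n}\iint_{Q_\lambda(z)}u\ \Big|\ 0<\lambda\le R_0,\ z\in\Ob\times(0,T]\Big\}.
\]
This number is finite for each $\eps$. In Lemmata \ref{lm:spread} to \ref{lm:harnack}, $R_0$ is admissible, $K\ge K(R_0)$, and the constants $C$ are independent of $R_0$ and $K$.

We will use the following consequence of a covering argument. If $f\ge0$ has integral at most $A$ over every $Q_r(z)$ with $z\in\Ob\times(0,T]$, then
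\begin{equation}\label{cover}
\int_{t_0-2r^2}^{t_0}\io e^{-c|x-x_0|^2/r^2}f\le CA\qquad\text{for all }(x_0,t_0)\in\Ob\times(0,T].
\end{equation}

\subsection{Propagation of lower bounds for $v$}

We first compare $v$ with solutions of the heat equation.

\begin{lemma}\label{lm:exp}
Let $s>0$, let $g\in C^0(\Ob)\setminus\{0\}$ satisfy $0\le g\le v(\cdot,s)$, and put $h(\cdot,t):=P_{t-s}g$. Then
\[
h\log\frac hv\,(\cdot,t)\le\int_s^tP_{t-\sigma}(uh)\,d\sigma\qquad\text{for all }t>s.
\]
\end{lemma}

\begin{proof}
The function $h\log\frac hv$ is continuous up to $t=s$ and nonpositive there. For $t>s$ it satisfies the Neumann condition and
$(\partial_t-\Delta)\big(h\log\frac hv\big)=uh-h\big|\na\log\frac hv\big|^2\le uh$.
The claim follows by comparison.
\end{proof}

As a consequence, a lower bound on a set of positive measure spreads out, at a cost in $\log v$ which is linear in $K$.

\begin{lemma}\label{lm:spread}
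Let $\vartheta,M>0$, $x\in\Ob$, $0<\rho\le R_0$ and $0<s<s+\rho^2\le T$. If $v(\cdot,s)\ge M$ on a subset of $\Om_\rho(x)$ of measure at least $\vartheta\rho^n$, then
\[
\int_{\Om_{4\rho}(x)}\log_+\frac M{v(\cdot,s+\rho^2)}\le C(\vartheta)K\rho^n.
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lm:exp} to $g=\zeta\min\{v(\cdot,s),M\}$, where $0\le\zeta\le1$ is continuous, equals $1$ on $B_\rho(x)$ and vanishes outside $B_{2\rho}(x)$. By \eqref{gauss}, $h(y,t)\le CMe^{-c|y-x|^2/\rho^2}$ for $t\le s+\rho^2$, and $h(\cdot,s+\rho^2)\ge c(\vartheta)M$ in $\Om_{4\rho}(x)$. Taking positive parts, integrating over $\Om$ and using \eqref{cover}, we find
\[
\io h\log_+\frac hv\,(\cdot,s+\rho^2)\le\int_s^{s+\rho^2}\!\!\io uh\le CMK\rho^n,
\]
which implies the claim.
\end{proof}

We will also have to cover a distance $\ell$ in a time $\tau\ll\ell^2$. Repeated use of Lemma \ref{lm:spread} would cost $K\ell^2/\tau$, which is too much. The next lemma essentially replaces this product by a sum. We fix $x_0$ and $e$ as in \eqref{cone}, let $\eta$ be the square of a function in $C_0^\infty(B_1(0))$ with $\int\eta=1$, and define
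\[
W(y,\lambda,t):=\int w(y+3\lambda e+\lambda\xi,t)\,\eta(\xi)\,d\xi.
\]
This is an average of $w(\cdot,t)$ over a ball contained in $\Om_{4\lambda}(y)$.

\begin{lemma}\label{lm:chain}
There is $C_1\ge1$ with the following property. If $y,y'\in\Ob\cap B_{r_*}(x_0)$, $|y-y'|\le\ell\le R_0$, $\lambda,\lambda'\in(0,\ell]$, $0<t<t'\le T$ and $t'-t\le\ell^2$, then
\[
W(y',\lambda',t')\le W(y,\lambda,t)+C_1\Big(K+\frac{\ell^2}{t'-t}\Big)\Big(1+\log\frac{\ell^2}{\lambda\lambda'}\Big).
\]
\end{lemma}

\begin{proof}
Let $y$ and $\lambda$ move with time in such a way that the ball stays in $\Om$. By \eqref{sysw}, an integration by parts and Young's inequality,
\begin{align*}
\dt W&=\int\Big(u-|\na w|^2+\na w\cdot\Big(\dot y+\dot\lambda(3e+\xi)-\frac{\na\eta}{\lambda\eta}\Big)\Big)\eta\,d\xi\\
&\le\int u\,\eta\,d\xi+C\big(|\dot y|^2+\dot\lambda^2+\lambda^{-2}\big).
\end{align*}
We now move in linear steps. With $y$ fixed, we enlarge $\lambda$ to $\ell$ by successive doublings, the last of which may be incomplete. In one step we then move $y$ to $y'$, and finally we shrink the radius to $\lambda'$ by successive halvings. By \eqref{cone}, all balls lie in $\Om$. There are at most $C(1+\log\frac{\ell^2}{\lambda\lambda'})$ steps. If $a_j$ is the larger radius in step $j$, then $\ell^2\le\sum a_j^2\le C\ell^2$.

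We allot the time $\tau_j=(t'-t)a_j^2/\sum_ia_i^2\le a_j^2$ to step $j$. During this step the ball remains within a fixed ball of radius $5a_j$. Hence $W$ increases by at most $C(K+a_j^2/\tau_j)\le C(K+\ell^2/(t'-t))$.
\end{proof}

\subsection{A backward Harnack inequality}

The following lemma bounds $v$ in the entire past of a point by its geometric mean near that point. What matters is that the exponent of $K$ in \eqref{Hb} is less than $2$.

\begin{lemma}\label{lm:harnack}
There is $C_2>0$, and for each admissible $R_0$ there is $R_1\in(0,R_0)$, independent of $\eps$ and $K$, such that the following holds with $\gamma:=C_2K$. Let $z_0=(x_0,t_0)\in\Ob\times[t_*,T]$, $0<r\le R_1$ and
\[
d(x,t):=\max\{r,\,|x-x_0|,\,\sqrt{t_0-t}\,\}.
\]
Then there is $M>0$ such that
\begin{align}
v&\le M(d/r)^\gamma&&\text{in }\Ob\times[0,t_0],\label{Ha}\\
\int_{\Om_r(x_0)}\log\frac M{v(\cdot,t)}&\le CK^{7/4}r^n&&\text{for all }t\in[t_0-r^2,t_0].\label{Hb}
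\end{align}
\end{lemma}

\begin{proof}
We take $C_2\ge2C_1+1$; two further largeness conditions will be imposed below. Let $M$ be the maximum of $v\,(r/d)^\gamma$ over $\Ob\times[0,t_0]$, attained at $z_1=(x_1,t_1)$, and put $R:=d(z_1)\ge r$. Then \eqref{Ha} holds, and $M=v(z_1)(r/R)^\gamma$. We fix $s\in[t_0-2r^2,t_0-r^2]$ and claim that
\begin{equation}\label{claim}
W(x_0,\tfrac r4,s)\le-\log M+CK^{7/4}.
\end{equation}

\textit{Step 1: The case $\gamma R>R_0$.} Since $v\le1$, we have $-\log M\ge\gamma\log\frac{R_0}r-\gamma\log\gamma$. On the other hand, Lemma \ref{lm:chain} with $\ell=R_0$ and \eqref{basic} give
\[
W(x_0,\tfrac r4,s)\le W(x_0,R_0,s-R_0^2)+CK+2C_1K\log\frac{R_0}r\le\Lambda R_0^{-n}+CK+(\gamma-1)\log\frac{R_0}r.
\]
With $R_1:=R_0\exp(-\Lambda R_0^{-n})$, this implies \eqref{claim}.

\textit{Step 2: An earlier extremal point.} From now on let $\gamma R\le R_0$. We set $s_1:=t_0-4R^2$, let $z_2=(x_2,t_2)$ maximize $v\,d^{-3\gamma}$ over $\Ob\times[0,s_1]$, and put $R_2:=d(z_2)\ge2R$. We have $3R^2\le t_1-s_1\le4R^2$ and $d(y,s_1)\le2R+|y-x_1|$. Hence \eqref{duhv} and \eqref{gauss} show that
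\[
v(z_1)\le\frac{v(z_2)}{R_2^{3\gamma}}\io G_{t_1-s_1}(x_1,y)\,(2R+|y-x_1|)^{3\gamma}\,dy\le v(z_2)\Big(\frac{C\sqrt\gamma\,R}{R_2}\Big)^{3\gamma},
\]
with $C$ independent of $C_2$. By the choice of $z_1$, also $v(z_2)\le v(z_1)(R_2/R)^\gamma$. Therefore
\begin{equation}\label{z2}
R_2\le C\gamma^{3/4}R\qquad\text{and}\qquad\log v(z_2)\ge\log v(z_1)-C\gamma\log\gamma.
\end{equation}
If $C_2$ is large, this entails $R_2\le\gamma R\le R_0$.

\textit{Step 3: A set of large values.} Let $\rho:=R/\gamma$ and $s_2:=t_2-\rho^2$. Since $d(y,s_2)\le R_2+|y-x_2|+\rho$ and $3\gamma/R_2\le2/\rho$, the choice of $z_2$ gives
\[
v(y,s_2)\le v(z_2)\,e^{2+2|y-x_2|/\rho}\qquad\text{for all }y\in\Ob.
\]
We insert this into $v(z_2)\le\io G_{\rho^2}(x_2,y)v(y,s_2)\,dy$. By \eqref{gauss} there is $a\ge1$, depending only on $\Om$, such that the complement of $B_{a\rho}(x_2)$ contributes at most $\frac14v(z_2)$. The set where $v(\cdot,s_2)<\frac12v(z_2)$ contributes at most $\frac12v(z_2)$. On $B_{a\rho}(x_2)$ the integrand is at most $C\rho^{-n}v(z_2)$. It follows that $v(\cdot,s_2)\ge\frac12v(z_2)$ on a subset of $\Om_{a\rho}(x_2)$ of measure at least $c\rho^n$.

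We require $C_2\ge2a$ and set $t_3:=s_2+a^2\rho^2$, so that $t_2\le t_3\le t_0-\frac{15}4R^2$. Lemma \ref{lm:spread} yields
\[
W(x_2,a\rho,t_3)\le-\log v(z_2)+CK.
\]

\textit{Step 4: Transport to $x_0$.} We have $\frac34R^2\le(s-R^2)-t_3\le R_2^2$. Lemma \ref{lm:chain}, first with $\ell=R_2$ and then with $\ell=R$, together with \eqref{z2} gives
\begin{align*}
W(x_0,R,s-R^2)&\le W(x_2,a\rho,t_3)+C\gamma^{3/2}\log\gamma,\\
W(x_0,\tfrac r4,s)&\le W(x_0,R,s-R^2)+CK+\gamma\log\frac Rr.
\end{align*}
Combining these inequalities with Step 3 and \eqref{z2}, we obtain
\[
W(x_0,\tfrac r4,s)\le-\log v(z_1)+\gamma\log\frac Rr+C\gamma^{3/2}\log\gamma\le-\log M+CK^{7/4}.
\]
Thus \eqref{claim} holds in both cases.

\textit{Step 5: Conclusion.} By \eqref{Ha}, the function $\log(2^{\gamma/2}M/v(\cdot,s))$ is nonnegative in $\Om_r(x_0)$. According to \eqref{claim} and Chebyshev's inequality, $v(\cdot,s)\ge M\exp(-CK^{7/4})$ on a subset of $\Om_r(x_0)$ of measure at least $cr^n$. Lemma \ref{lm:spread} now gives \eqref{Hb} for $t=s+r^2$.
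\end{proof}

\subsection{Closing the estimate}

Only now does the logistic term enter.

\begin{lemma}\label{lm:morrey}
There are $r_1\in(0,\frac1{10}\sqrt{t_*})$ and constants $C,\gamma$, the latter two depending only on $\Om,\chi,\kappa,\mu$, such that for all $r\le r_1$ and $z_0\in\Ob\times(0,T]$,
\begin{equation}\label{morrey}
\iint_{Q_r(z_0)}u^2\le Cr^{n-2}\qquad\text{and}\qquad\iint_{Q_r(z_0)}u\le Cr^n.
\end{equation}
If $t_0\ge t_*$, there is moreover $M>0$ such that \eqref{Ha} holds with this $\gamma$, and \eqref{Hb} holds with right-hand side $Cr^n$.
\end{lemma}

\begin{proof}
Let $R_0$ be admissible and $K=K(R_0)$. By \eqref{early} we can choose $R_0'\le R_1/2$, independently of $\eps$, such that $\iint_{Q_r(z_0)}|\na w|^2\le r^n$ and $\iint_{Q_r(z_0)}u^2\le r^{n-2}$ whenever $r\le R_0'$ and $t_0\le t_*$. Let $r\le R_0'$.

If $t_0\ge t_*$, we take $M$ from Lemma \ref{lm:harnack} for the radius $2r$, so that $\log\frac Mv\ge0$ in $Q_{2r}(z_0)$. Let $\zeta$ be a cut-off function between $B_r(x_0)$ and $B_{2r}(x_0)$. From \eqref{sysw},
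\[
\dt\io\zeta^2\log\frac Mv+\frac12\io\zeta^2|\na w|^2\le2\io|\na\zeta|^2+\io\zeta^2u.
\]
Integrating over $(t_0-4r^2,t_0)$ and using \eqref{Hb}, we obtain
\begin{equation}\label{carleson}
\iint_{Q_r(z_0)}|\na w|^2\le CK^{7/4}r^n.
\end{equation}
This estimate thus holds for all $z_0\in\Ob\times(0,T]$.

Next let $E:=\sup_{z_0}r^{2-n}\iint_{Q_r(z_0)}u^2<\infty$. For $t_0\ge t_*$ we test the first equation by $\psi(x,t)=\theta(t)G_{t_0+r^2-t}(x_0,x)$, where $\theta$ increases linearly from $0$ to $1$ on $[t_0-2r^2,t_0-r^2]$ and equals $1$ afterwards. This gives
\[
\mu\int_{t_0-2r^2}^{t_0}\io u^2\psi\le\int_{t_0-2r^2}^{t_0}\io\Big(u\,(\psi_t+\Delta\psi+\kappa\psi)+\chi u|\na w||\na\psi|\Big).
\]
By \eqref{gauss}, \eqref{cover}, \eqref{carleson} and the Cauchy--Schwarz inequality, the right-hand side is at most $Cr^{-2}(EK^{7/4})^{1/2}$, whereas $\psi\ge cr^{-n}$ in $Q_r(z_0)$. Hence $E\le1+C(EK^{7/4})^{1/2}$, and so
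\begin{equation}\label{E}
E\le CK^{7/4}\qquad\text{for all }r\le R_0'.
\end{equation}
Another use of the Cauchy--Schwarz inequality yields
\begin{equation}\label{rec}
K(R_0')\le C_3K(R_0)^{7/8}.
\end{equation}
Radii between $R_0'$ and $R_0$ are controlled by \eqref{basic}, so that $K(R_0)\le\max\{C_3K(R_0)^{7/8},\,2+\Lambda(R_0')^{-n}\}$. Therefore $K(R_0)$ is bounded independently of $\eps$.

We now iterate the map $R_0\mapsto R_0'$. By \eqref{rec}, after a number of steps independent of $\eps$ we reach an admissible radius $R_0$ with $K(R_0)\le2C_3^8$. For this radius, \eqref{E} and Lemma \ref{lm:harnack} with $K=2C_3^8$ give all assertions with $r_1:=R_0'$.
\end{proof}

\section{Pointwise estimates}\label{sec:point}

We use the backward maximal function
\[
\cM f(z):=\sup_{\lambda>0}\lambda^{-n-2}\iint_{Q_\lambda(z)}|f|.
\]
By the Hardy--Littlewood theorem for parabolic balls, $\cM$ is bounded on $L^q(\Om\times(0,T))$, with a bound that depends only on $n$ for $q\in[\frac32,3]$. A dyadic decomposition shows that for $j\in\{0,1\}$,
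\begin{equation}\label{hedberg}
\int_0^{r^2}\!\!\io\tau^{-\frac{n+j}2}e^{-\frac{c|y-x_0|^2}\tau}u(y,t_0-\tau)\,dy\,d\tau\le Cr^{2-j}\cM u(z_0).
\end{equation}
Although it involves $\frac1v$, the drift turns out to be controlled by $u$ alone.

\begin{lemma}\label{lm:grad}
We have $|\na w|^2\le C\cM u+\Lambda$ in $\Ob\times(0,T]$.
\end{lemma}

\begin{proof}
By \eqref{early} it suffices to consider $z_0$ with $t_0\ge t_*$. Let $r:=\min\{r_1,\cM u(z_0)^{-1/2}\}$ and $s:=t_0-r^2$, and take $M$ from Lemma \ref{lm:morrey}. Then $v(\cdot,s)\le M$ in $\Om_r(x_0)$, and $\int_{\Om_r(x_0)}v(\cdot,s)\ge cMr^n$ by \eqref{Hb} and Jensen's inequality. With $g=\min\{v(\cdot,s),M\}$, the function $h$ of Lemma \ref{lm:exp} therefore satisfies $h\le M$ and $h(z_0)\ge cM$. That lemma and \eqref{hedberg} give
\[
\log\frac{h(z_0)}{v(z_0)}\le Cr^2\cM u(z_0)\le C,\qquad\text{so that}\qquad v(z_0)\ge cM.
\]
For $\tau\le r^2$, \eqref{Ha} yields $v(y,t_0-\tau)\le M(1+|y-x_0|/\sqrt\tau)^\gamma$, and this polynomial factor can be absorbed into the Gaussian in \eqref{gauss}. Differentiating \eqref{duhv} and using \eqref{hedberg}, we find
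\[
|\na v(z_0)|\le\frac{CM}r+CMr\,\cM u(z_0)\le\frac{CM}r.
\]
Hence $|\na w(z_0)|^2\le Cr^{-2}\le C\cM u(z_0)+Cr_1^{-2}$.
\end{proof}

In the $L^p$ estimate for $u$, the taxis term carries the factor $p-1$. For $p$ close to $1$ it can now be absorbed by the logistic term.

\begin{lemma}\label{lm:Lp}
There is $\delta\in(0,\frac1{n+1})$, depending only on $\Om,\chi,\kappa,\mu$, such that with $p:=1+\delta$,
\begin{equation}\label{global}
\iT\Big(u^{p+1}+|\na w|^{2p+2}+u^{p-2}|\na u|^2+\eps u^{m+\delta}\Big)\le\Lambda.
\end{equation}
Moreover, there is $r_2\le r_1/2$ such that for $r\le r_2$ and $z_0\in\Ob\times[t_*,T]$,
\begin{equation}\label{local}
\iint_{Q_r(z_0)}u^{p+1}\le\frac C{r^2}\iint_{Q_{2r}(z_0)}u^p\qquad\text{and}\qquad\iint_{Q_r(z_0)}|\na w|^4\le Cr^{n-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\phi\le1$ be Lipschitz continuous. Testing the first equation by $u^{p-1}\phi^2$ and using Young's inequality, we obtain
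\begin{multline}\label{test}
\frac1p\dt\io u^p\phi^2+\io\Big(\frac\delta2u^{p-2}|\na u|^2+\mu u^{p+1}+\eps u^{m+\delta}\Big)\phi^2\\
\le2\delta\chi^2\io u^p|\na w|^2\phi^2+\io u^p\Big(\kappa+2|\phi_t|+\frac5\delta|\na\phi|^2\Big).
\end{multline}
Let $C_4$ be the constant $C$ in Lemma \ref{lm:grad} times the bound for $\cM$, and fix $\delta$ such that $2\delta\chi^2C_4\le\frac\mu2$. By H\"older's inequality,
\[
\iT u^p|\na w|^2\le C_4\iT u^{p+1}+\Lambda\iT u^p.
\]
Thus \eqref{test} with $\phi\equiv1$, \eqref{basic} and Lemma \ref{lm:grad} imply \eqref{global}.

Now let $r\le a<b\le2r$, and let all cylinders without argument be centred at $z_0$. If $z\in Q_{(a+b)/2}$ and $\lambda\le\frac{b-a}2$, then $Q_\lambda(z)\subset Q_b$. For larger $\lambda$, \eqref{morrey} and \eqref{basic} give $\lambda^{-n-2}\iint_{Q_\lambda(z)}u\le C(b-a)^{-2}+\Lambda$. If $r_2$ is small enough, we therefore have
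\begin{equation}\label{locgrad}
|\na w|^2\le C\cM(u\mathbf 1_{Q_b})+C(b-a)^{-2}\qquad\text{in }Q_{(a+b)/2},
\end{equation}
where the first constant is that of Lemma \ref{lm:grad}. With $a=r$ and $b=2r$, this and \eqref{morrey} give the second estimate in \eqref{local}. If $\phi$ is a cut-off function between $Q_a$ and $Q_{(a+b)/2}$, then \eqref{test} and \eqref{locgrad} yield
\[
\iint_{Q_a}u^{p+1}\le\frac12\iint_{Q_b}u^{p+1}+\frac C{(b-a)^2}\iint_{Q_{2r}}u^p.
\]
The usual iteration over the radii \cite[Chapter V, Lemma 3.1]{Gi} proves the first estimate in \eqref{local}.
\end{proof}

Since $p>1$, the estimate \eqref{local} makes the chemotactic flux superlinear in the local size of $u$. This leads to a regularity criterion which involves only the mass.

\begin{lemma}\label{lm:eps}
There are $\alpha>0$, depending only on $\Om,\chi,\kappa,\mu$, and $r_3\le r_2/4$ such that for $z_0\in\Ob\times[t_*,T]$ and $r\le r_3$,
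\[
\iint_{Q_r(z_0)}u\le\alpha r^n\qquad\text{implies}\qquad u(z_0)+|\na w(z_0)|^2\le Cr^{-2}.
\]
\end{lemma}

\begin{proof}
All cylinders are centred at $z_0$. We fix a number $\Lambda_0$, independent of $\eps$, which exceeds $\frac{\kappa^2}\mu$, the constant $\Lambda$ in Lemma \ref{lm:grad}, and $r_2^{-n-1}\iT u|\na w|$. This is possible by \eqref{basic}. Let
\[
N(\ell):=\Lambda_0+\sup_{j\in\mathbb N_0}\Big((2^j\ell)^{-n-2}\iint_{Q_{2^j\ell}}u^p\Big)^{1/p},\qquad F(\ell):=\ell^{-n-1}\iint_{Q_\ell}u|\na w|.
\]
By \eqref{morrey} and \eqref{basic}, we can choose $r_3$ such that $r^2N(r)\le C$ for all $r\le r_3$.

\textit{Step 1: The flux.} Let $\ell\le r_2/2$. In $Q_\ell$, Lemma \ref{lm:grad} gives $|\na w|^2\le C\cM(u\mathbf 1_{Q_{2\ell}})+CN(\ell)$. Hence
\[
\iint_{Q_\ell}u|\na w|\le C\iint_{Q_{2\ell}}u^{3/2}+CN(\ell)^{1/2}\iint_{Q_\ell}u.
\]
Since $p\le\frac32\le p+1$, we have $u^{3/2}\le\ell^{2p-3}u^p+\ell^{2p-1}u^{p+1}$. With \eqref{local} it follows that
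\begin{equation}\label{flux}
F(\ell)\le CN(\ell)\Big(\big(\ell^2N(\ell)\big)^\delta+\big(\ell^2N(\ell)\big)^{1/2}\Big).
\end{equation}

\textit{Step 2: Smaller cylinders.} Let $R\le r_3$ and $\rho=2^{-j}R$ with $j\ge1$. For $(x,t)\in Q_\rho$ we average \eqref{duhu} over $s\in(t_0-2R^2,t_0-R^2)$. By \eqref{gauss} and $f_\eps\le\frac{\kappa^2}{4\mu}$, the first and third terms contribute at most $CN(R)$. In the second term,
\[
|\na_yG_{t-\sigma}(x,y)|\le CD^{-n-1}\min\{1,R^2D^{-2}\},\qquad D:=|x-y|+\sqrt{t-\sigma}.
\]
On $Q_{2\ell}\setminus Q_\ell$ with $\ell\ge2\rho$ we have $D\ge\ell/2$. The part of the integral outside $Q_{r_2/4}$ is thus at most $C\Lambda_0$. For the part over $Q_{2\rho}$ we use Young's convolution inequality, noting that $D^{-n-1}$ is locally in $L^p$ because $p<\frac{n+2}{n+1}$. Altogether,
\begin{equation}\label{duhN}
\Big(\rho^{-n-2}\iint_{Q_\rho}u^p\Big)^{1/p}\le CN(R)+C\sum_{2\rho\le\ell\le r_2/2}\min\Big\{1,\frac{R^2}{\ell^2}\Big\}F(\ell),
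\end{equation}
where $\ell$ runs through the numbers $2^iR$, $i\in\mathbb Z$.

Assume that $\beta:=R^2N(R)\le1$ and that $N(2\rho)\le BN(R)$ for some $B\ge1$. By \eqref{flux} and $\delta\le\frac12$,
\[
F(\ell)\le CB^{3/2}N(R)\beta^\delta\max\{(\ell/R)^{2\delta},\,\ell/R\}
\]
for all $\ell$ in the sum, which is therefore at most $CB^{3/2}\beta^\delta N(R)$. Hence
\[
N(\rho)\le\max\big\{N(2\rho),\ C_5(1+B^{3/2}\beta^\delta)N(R)\big\}
\]
with some $C_5\ge1$. We take $B:=2C_5$ and $\beta_0:=B^{-3/(2\delta)}$. If $\beta\le\beta_0$, induction gives $N(2^{-j}R)\le BN(R)$ for all $j$. Then $\cM u(z_0)\le CN(R)$, and by continuity of $u$ and Lemma \ref{lm:grad},
\begin{equation}\label{concl}
u(z_0)+|\na w(z_0)|^2\le CN(R)\le CR^{-2}.
\end{equation}

\textit{Step 3: Smallness.} Interpolating between the hypothesis and \eqref{morrey}, we get $r^{2p-n-2}\iint_{Q_r}u^p\le C\alpha^{1-\delta}$. For $R=2^{-i}r$ this implies
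\[
R^2N(R)\le C4^{-i}+C(i)\,\alpha^{(1-\delta)/p}.
\]
We choose first $i$ and then $\alpha$ so that the right-hand side is at most $\beta_0$. The claim follows from \eqref{concl}.
\end{proof}

At every scale at which this criterion fails, a fixed fraction of the signal is consumed. Counting such scales gives the main pointwise estimate.

\begin{lemma}\label{lm:point}
There is $k\ge2$, depending only on $\Om,\chi,\kappa,\mu$, such that
\[
u+|\na w|^2\le\Lambda v^{-k}\qquad\text{in }\Ob\times(0,T].
\]
\end{lemma}

\begin{proof}
Since $v\le1$, by \eqref{early} we may assume $t_0\ge t_*$. According to \eqref{duhv}, the function $V(\tau):=P_\tau v(\cdot,t_0-\tau)(x_0)$ satisfies
\[
V(\tau)=v(z_0)+\int_0^\tau\!\!\io G_\sigma(x_0,x)\,(uv)(x,t_0-\sigma)\,dx\,d\sigma.
\]
In particular, $V$ is nondecreasing and $v(z_0)\le V\le1$.

Suppose that $r\le r_3$ and $\iint_{Q_r(z_0)}u>\alpha r^n$, and take $M$ from Lemma \ref{lm:morrey}. By \eqref{Ha} and \eqref{gauss}, $V(r^2)\le CM$. For $\theta\in(0,1)$ let $S$ be the set of points in $Q_r(z_0)$ at which $v<e^{-1/\theta}M$ or $t>t_0-\theta r^2$. By \eqref{Hb}, $|S|\le C\theta r^{n+2}$, so that $\iint_Su\le C\sqrt\theta\,r^n$ by \eqref{morrey}. We fix $\theta$ such that this is at most $\frac\alpha2r^n$. On $Q_r(z_0)\setminus S$ we have $v\ge cM$ and $G_{t_0-t}(x_0,x)\ge cr^{-n}$. Hence
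\[
V(r^2)-V(\theta r^2)\ge cM\ge c_1V(r^2)
\]
with some $c_1\in(0,1)$.

Let $J\ge0$ be the first integer for which $r=\theta^{J/2}r_3$ satisfies the hypothesis of Lemma \ref{lm:eps}. It exists because $u$ is bounded for fixed $\eps$. Then $v(z_0)\le(1-c_1)^J$, whereas $u(z_0)+|\na w(z_0)|^2\le Cr_3^{-2}\theta^{-J}$. Any $k\ge2$ with $(1-c_1)^k\le\theta$ has the desired property.
\end{proof}

\section{Construction of a weak solution}\label{sec:weak}

We now restore the index $\eps$ and pass to the limit.

\begin{lemma}\label{lm:limit}
There are a sequence $\eps=\eps_j\searrow0$ and a weak solution $(u,v)$ of \eqref{sys} such that $v_\eps\to v$ locally uniformly in $\Ob\times[0,\infty)$ and $u_\eps\to u$ in $L^2_{loc}(\Ob\times[0,\infty))$. The function $v$ is locally H\"older continuous. Outside $\Sigma=\{v=0\}$, the pair $(u,v)$ solves \eqref{sys} classically, and for $t>0$ the convergence holds in $C^{2,1}_{loc}$ there.
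\end{lemma}

\begin{proof}
By Lemma \ref{lm:point}, both $\na v_\eps^k=-kv_\eps^k\na w_\eps$ and
\[
(\partial_t-\Delta)v_\eps^k=-kv_\eps^k\big(u_\eps+(k-1)|\na w_\eps|^2\big)
\]
are bounded in $\Om\times(0,T)$, uniformly in $\eps$. By Duhamel's formula and \eqref{gauss}, $v_\eps^k$ is therefore uniformly Lipschitz continuous in $x$ and $\frac12$-H\"older continuous in $t$. The Arzel\`a--Ascoli theorem and a diagonal argument in $T$ provide a locally H\"older continuous limit $v$. By \eqref{early}, $\Sigma\subset\{t>t_*\}$, and by \eqref{basic} and Fatou's lemma, $\Sigma$ is a null set.

On compact sets that do not meet $\Sigma$, the functions $u_\eps$ and $\na w_\eps$ are bounded for small $\eps$, again by Lemma \ref{lm:point}. We apply local parabolic estimates up to the boundary \cite{LSU,Li}: first H\"older estimates for $u_\eps$, then Schauder estimates for $v_\eps$, and then Schauder estimates for $u_\eps$. Along a subsequence, they give convergence in $C^{2,1}_{loc}((\Ob\times(0,\infty))\setminus\Sigma)$ to a classical solution $(u,v)$. By \eqref{early}, it attains the initial data continuously.

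In particular, $u_\eps\to u$ and $\na w_\eps\to-\na\log v$ almost everywhere. By \eqref{global} and Vitali's theorem, these convergences hold in $L^2(\Om\times(0,T))$ and $L^4(\Om\times(0,T))$, respectively. From \eqref{global} and H\"older's inequality we also see that $\eps u_\eps^m\to0$ in $L^1(\Om\times(0,T))$ and that $\na u_\eps$ is bounded in $L^{4/3}(\Om\times(0,T))$. By \eqref{basic} and Poincar\'e's inequality, $w_\eps$ is bounded in $L^2((0,T);W^{1,2}(\Om))$. We can thus pass to the limit in every term of the weak formulations and obtain \eqref{weakv} and \eqref{weaku}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-dummy-free}]
\end{proof}
\vspace{-2\baselineskip}

\begin{proof}[Proof of Theorem \ref{thm1}]
We take $(u,v)$ from Lemma \ref{lm:limit} and use the estimates of the previous sections with $T+1$ in place of $T$. Assertion (i) follows from Lemma \ref{lm:point}. Assertion (ii) follows from \eqref{global}, \eqref{morrey}, \eqref{local} and, for $t\le t_*$, from \eqref{early}.

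For (iii), let $z_0\in\Sigma_T$ and $r\le r_3$, and suppose that $\iint_{Q_r(z_0)}u<\alpha r^n$. Then $\iint_{Q_r(z)}u_\eps\le\alpha r^n$ for all $z$ in a fixed neighbourhood of $z_0$ and all small $\eps=\eps_j$. By Lemma \ref{lm:eps}, $\na w_\eps(\cdot,t_0)$ is uniformly bounded near $x_0$. As $w_\eps\ge0$ and $\io w_\eps(\cdot,t_0)\le\Lambda$, the values $w_\eps(z_0)$ remain bounded. This contradicts $v(z_0)=0$. Hence $\iint_{Q_r(z_0)}u\ge\alpha r^n$.

By H\"older's inequality it follows that
\[
\iint_{Q_r(z)}u^{2+\delta}\ge cr^{n-2-2\delta}\qquad\text{for all }z\in\Sigma_T,\ r\le r_3.
\]
Choose a maximal set of points of $\Sigma_T$ whose mutual distances in the metric $\max\{|x-x'|,|t-t'|^{1/2}\}$ are at least $2r$. The associated cylinders $Q_r(z)$ are disjoint, so that by (ii) there are at most $\Lambda r^{-(n-2-2\delta)}$ such points. The parabolic balls of radius $2r$ around them cover $\Sigma_T$, which proves (iv).
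\end{proof}

\section{The system without logistic source}\label{sec:mu0}

In this section $\kappa=\mu=0$, and of the above we use only Section \ref{sec:approx}. We write
\[
y_\eps:=\log(u_\eps+1),\qquad a_\eps:=\frac{u_\eps}{u_\eps+1},\qquad g_\eps:=\frac{\eps u_\eps^m}{u_\eps+1}.
\]
By \eqref{basic} and H\"older's inequality, $g_\eps\to0$ in $L^1(\Om\times(0,T))$. For $t>0$ and $\psi\in W^{1,\infty}(\Om)$, the first equation gives
\begin{equation}\label{logeq}
\io y_{\eps t}\psi=\io\Big(\psi|\na y_\eps|^2-\na y_\eps\cdot\na\psi-\chi a_\eps\na w_\eps\cdot(\na\psi-\psi\na y_\eps)-g_\eps\psi\Big).
\end{equation}
We cannot show that $\na w_\eps$ converges strongly. But $\na v_\eps$ does, thanks to the estimate \eqref{uvy} below, which goes back to \cite{W15}.

\begin{lemma}\label{lm:conv0}
There are functions $u\ge0$ and $w\ge0$ such that, with $v=e^{-w}$ and $y=\log(u+1)$, along a sequence $\eps=\eps_j\searrow0$ and for every $T$,
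\begin{align*}
&u_\eps\to u\text{ and }w_\eps\to w\text{ a.e.},&&y_\eps\rightharpoonup y\text{ and }w_\eps\rightharpoonup w\text{ in }L^2((0,T);W^{1,2}(\Om)),\\
&u_\eps v_\eps\to uv\text{ in }L^1(\Om\times(0,T)),&&\na v_\eps\to\na v\text{ in }L^2(\Om\times(0,T)).
\end{align*}
\end{lemma}

\begin{proof}
Taking $\psi=1$ in \eqref{logeq} and using $0\le y_\eps\le u_\eps$, Young's inequality and \eqref{basic}, we obtain $\iT|\na y_\eps|^2\le\Lambda$. Thus $y_\eps$ and $w_\eps$ are bounded in $L^2((0,T);W^{1,2}(\Om))$. By \eqref{logeq} and \eqref{sysw}, their time derivatives are bounded in $L^1((0,T);(W^{1,\infty}(\Om))^*)$. The Aubin--Lions lemma \cite[Corollary 4]{Si} and a diagonal argument yield the convergences in the first line.

Next,
\[
\dt\io v_\eps y_\eps=-\io u_\eps v_\eps y_\eps-\io\na v_\eps\cdot\na y_\eps+\io y_{\eps t}v_\eps.
\]
We evaluate the last term by \eqref{logeq} with $\psi=v_\eps$. Since $v_\eps\le1$ and $|\na v_\eps|\le|\na w_\eps|$, integration in time gives
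\begin{equation}\label{uvy}
\iT u_\eps v_\eps\log(u_\eps+1)\le\Lambda.
\end{equation}
Hence $u_\eps v_\eps$ is uniformly integrable and converges in $L^1$. Finally, we test the difference of the equations for $v_\eps$ and $v_{\eps'}$ by $v_\eps-v_{\eps'}$ and find
\[
\iT|\na(v_\eps-v_{\eps'})|^2\le\iT|u_\eps v_\eps-u_{\eps'}v_{\eps'}|.
\]
So $\na v_\eps$ is a Cauchy sequence in $L^2(\Om\times(0,T))$.
\end{proof}

In order to use this convergence, we cut off the region where $v_\eps$ is small. The cut-off is removed only after the limit has been taken, when it costs nothing.

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lm:conv0} and Fatou's lemma, $(u,v)$ has the required regularity and satisfies \eqref{weakv} and the mass inequality. It remains to prove \eqref{super}.

Let $\varphi\ge0$ be a test function. For $j,L\in\mathbb N$ we set $b(s):=j(1-e^{-s/j})$ and $H(s):=H_0(s-L)$, where $H_0$ is smooth, $0\le H_0\le1$, $H_0=1$ on $(-\infty,0]$ and $H_0=0$ on $[1,\infty)$. On $[0,\infty)$, the functions $b,b',b''$ are bounded and $b'-b''>0$. Below, $b$ and its derivatives are evaluated at $y_\eps$, and $H$ and its derivatives at $w_\eps$. From \eqref{logeq} with $\psi=b'H\varphi$ and from \eqref{sysw},
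\begin{align}
-\ii bH\varphi_t-\io(bH\varphi)(\cdot,0)
={}&\ii(b'-b'')H\varphi\big(|\na y_\eps|^2+\chi a_\eps\na w_\eps\cdot\na y_\eps\big)\nonumber\\
&-\ii b'\big(\na y_\eps+\chi a_\eps\na w_\eps\big)\cdot\na(H\varphi)-\ii g_\eps b'H\varphi\nonumber\\
&-\ii\na w_\eps\cdot\na(bH'\varphi)+\ii\big(u_\eps-|\na w_\eps|^2\big)bH'\varphi.\label{renorm}
\end{align}
Every integrand vanishes where $w_\eps>L+1$. We may therefore replace $\na w_\eps$ throughout by $-\na v_\eps/\max\{v_\eps,e^{-L-1}\}$, which converges strongly in $L^2$. Likewise, $u_\eps H'=u_\eps v_\eps\cdot e^{w_\eps}H'$ converges in $L^1$. All other factors, except for $\na y_\eps$ and $g_\eps$, are bounded and converge almost everywhere. Thus the terms that are at most linear in $\na y_\eps$ converge. The only term quadratic in $\na y_\eps$ has a nonnegative coefficient and is lower semicontinuous. Consequently, \eqref{renorm} holds for the limit functions with ``$\ge$'' in place of ``$=$'' and without the term involving $g_\eps$.

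Now let $L\to\infty$. The integrands containing $H'$ or $H''$ are bounded by
\[
C(j,\varphi)\big(1+u+|\na w|^2+|\na y|^2\big)\mathbf 1_{\{w\ge L\}}
\]
on the support of $\varphi$. Their integrals tend to zero, because $w$ is finite almost everywhere. In the other terms $H\to1$ boundedly. Finally we let $j\to\infty$. Then $b(y)\nearrow y$, while $b'(y)\to1$ and $b''(y)\to0$ boundedly. By dominated convergence and $\na w=-\na\log v$, we arrive at \eqref{super}.
\end{proof}

\end{document}
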